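\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}

\title{The Karlhede bound in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cartan--Karlhede algorithm characterizes a spacetime locally by the Riemann tensor and its first $q$ covariant derivatives. The largest possible $q$ is known in dimensions 3 and 4, while Karlhede's general bound grows quadratically with the dimension $n$. We determine the largest $q$ in every dimension up to an additive constant: it lies between $2n-3$ and $2n+10$, and even vacuum spacetimes can require $2n-5$ derivatives. We also show that the order of curvature homogeneity which forces a spacetime to be locally homogeneous lies between $n-3$ and $n+10$. The key step is a structure theorem for spacetimes whose curvature tensors are invariant under null rotations. They carry a Kundt congruence, and its geometry prevents a slow loss of rotational isotropy from being followed by a slow loss of null isotropy in the same directions.
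\end{abstract}

\section{Introduction}

Let $(M,g)$ be a smooth connected Lorentzian manifold, or spacetime, of dimension $n\geq 3$, with Riemann tensor $Rm$. A few definitions are needed to state our problem. The components of $Rm,\nabla Rm,\dots,\nabla^jRm$ are functions on the orthonormal frame bundle; let $r_j$ be their rank. Let $s_j$ be the dimension of the isotropy algebra of these tensors. Then $t_j=r_j+s_j-\frac12n(n-1)$ is the number of functionally independent {\em Cartan invariants} of order at most $j$. A point is {\em regular} if all $s_j$ and $t_j$ are constant near it; regular points form a dense open set. At such a point let $q$ be the least $j\geq1$ with $r_j=r_{j-1}$. This is the order at which the Cartan--Karlhede algorithm stops, and the Cartan invariants up to order $q$ determine the metric locally~\cite{Cartan,Karlhede,Olver,Stephani}. We write $q_n$ for the largest value of $q$ in dimension $n$.

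The number $q_n$ measures how much information a complete local characterization of spacetimes requires. Scalar polynomial invariants cannot provide such a characterization, since they fail for degenerate Kundt spacetimes~\cite{CHP}. The Kundt conjecture, studied by Aadne and Wylleman in~\cite{AW}, says that they fail nowhere else. Cartan invariants never fail, but as recalled in~\cite{AW} their construction is poorly understood beyond dimension four. Cartan's bound is $q\leq\frac12n(n+1)$, and Karlhede~\cite{Karlhede} improved it to
\begin{equation}\label{eq:karlhede}
q\leq n+s_0+1 .
\end{equation}
This is still quadratic, as $s_0$ can be $\frac12(n-1)(n-2)$. Milson and Pelavas~\cite{MP1,MP2} settled a long-standing question by showing that $q_4=7$, and Milson and Wylleman~\cite{MW} proved that $q_3=5$. Both results rest on case-by-case analyses of curvature types. Our main result holds in all dimensions.

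\begin{theorem}\label{thm:main}
For every $n\geq3$,
\[
2n-3\;\leq\; q_n\;\leq\; 2n+10 .
\]
For every $n\geq4$ there are Ricci-flat spacetimes with $q\geq 2n-5$.
\end{theorem}

A spacetime is {\em curvature homogeneous of order $j$} if any two tangent spaces are related by a linear isometry that matches $Rm,\dots,\nabla^jRm$. By Singer's theorem~\cite{Singer}, extended to all signatures in~\cite{PS}, there is a least order $k_{1,n-1}$ at which this forces local homogeneity. It is known that $k_{1,2}=2$~\cite{BD} and $k_{1,3}=3$~\cite{MP2}; the second value disproved Gilkey's conjecture~\cite{Gilkey} that $k_{1,n-1}=2$. For Riemannian metrics a linear upper bound was stated by Gromov~\cite{Gromov}, and Meusers~\cite{Meusers} found homogeneous spaces whose isotropy stabilizes arbitrarily late.

\begin{theorem}\label{thm:singer}
For every $n\geq4$ one has $n-3\leq k_{1,n-1}\leq n+10$.
\end{theorem}

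Thus $q_n=2n+O(1)$ and $k_{1,n-1}=n+O(1)$. We do not determine the additive constants, and our upper bound improves on the worst case of \eqref{eq:karlhede} only for $n\geq8$.

At each stage the algorithm finds a new invariant or loses some isotropy. New invariants, lost null rotations and lost spatial rotations can each account for about $n$ stages, so counting them separately gives about $3n$. The main point of the paper is that the last two share a single budget of about $n$ stages. This is where Kundt congruences enter.

In section~\ref{sec:gen} we describe the algorithm by Killing generators and prove two rules for the propagation of invariance. Section~\ref{sec:rot} uses them to count the stages caused by spatial rotations. Section~\ref{sec:kundt} contains the structure theorem for null isotropy. The upper bounds are assembled in section~\ref{sec:upper}, and section~\ref{sec:examples} gives the examples for the lower bounds. Appendix~\ref{app} collects the facts on Lie algebras that we use.

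\medskip
{\em General notation.} We write $V=T_pM$, identify vectors with covectors, and put $(x\wedge y)v=g(y,v)x-g(x,v)y$ and $R(v,w)=[\nabla_v,\nabla_w]-\nabla_{[v,w]}$. The action of $A\in\so(V)$ on a tensor $T$ is $A\cdot T$, and $\iota_v$ inserts $v$ in the first slot, so that $\iota_v\nabla T=\nabla_vT$. In sections \ref{sec:gen}--\ref{sec:upper} we work near a regular point $p$ at which the finitely many bundles introduced there have constant rank. These bundles are kernels or images of smooth bundle maps, so such points are dense. Since $s_j$ and $t_j$ are locally constant at regular points, nothing is lost.

\section{Killing generators and their symbols}\label{sec:gen}

We use the formalism of Kostant~\cite{Kostant} and Nomizu~\cite{Nomizu}. A {\em generator} is a pair $\zeta=(X,A)\in V\oplus\so(V)$; we identify $A$ with $(0,A)$. It acts on tensor fields as the derivation $L_\zeta T=\nabla_XT+A\cdot T$. We say that $\zeta$ {\em preserves} a subbundle if $L_\zeta$ maps its sections into it. The Killing connection on the bundle of generators is
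\[
D_v\zeta=(\nabla_vX+Av,\ \nabla_vA-R(X,v)).
\]
Its parallel sections are the pairs $(X,-\nabla X)$ with $X$ a Killing field. The Ricci and Bianchi identities give
\begin{align}
\nabla_v(L_\zeta T)&=L_{D_v\zeta}T+\iota_vL_\zeta\nabla T,\label{eq:basic}\\
[D_v,D_w]\zeta-D_{[v,w]}\zeta&=(0,-(L_\zeta R)(v,w)).\label{eq:flat}
\end{align}
Let $\K_{-1}$ consist of all generators, and for $j\geq0$ put
\[
\K_j=\{\zeta: L_\zeta\nabla^hRm=0\text{ for }0\leq h\leq j\},\qquad \fg_j=\K_j\cap\so(V).
\]
Then $\dim\fg_j=s_j$, and the projection of $\K_j$ to $V$ has dimension $n-t_j$. We call $j\geq1$ a {\em step} if $\K_j\neq\K_{j-1}$, and a {\em horizontal} step if $t_j>t_{j-1}$. The {\em symbol} of $\zeta\in\K_{j-1}$ is $\sigma_j(\zeta)=L_\zeta\nabla^jRm$. The kernel of $\sigma_j$ is $\K_j$, and we denote its image by $W_j$.

\begin{lemma}\label{lem:basic}
Let $j\geq1$.
\begin{enumerate}[i)]
\item If $\zeta$ is a section of $\K_j$, then $D_v\zeta\in\K_{j-1}$ and $\iota_v\sigma_{j+1}(\zeta)=-\sigma_j(D_v\zeta)$. The tensor $\sigma_{j+1}(\zeta)$ is symmetric in its first two slots.
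\item $\K_{j-1}$ preserves $\fg_{j-1}$.
\item If $A\in\fg_j$, then $A\cdot W_j\subset\sigma_j(\fg_{j-1})$, and $A\cdot\sigma_j(C)=\sigma_j([A,C])$ for $C\in\fg_{j-1}$.
\item If $A\in\fg_{j+1}$, then $(X,C)\mapsto(AX,[A,C])$ maps $\K_{j-1}$ and $\K_j$ into themselves, and $\sigma_j$ intertwines this map with the action of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part of i) is \eqref{eq:basic} for $T=\nabla^hRm$, $h\leq j$. The skew part of $\nabla^{j+1}Rm$ in the first two slots is a contraction of $Rm\otimes\nabla^{j-1}Rm$, which $L_\zeta$ annihilates.

Let $\zeta\in\K_{j-1}$. If $A\cdot\nabla^hRm$ vanishes identically, then
\[
(L_\zeta A)\cdot\nabla^hRm+A\cdot L_\zeta\nabla^hRm=0 .
\]
With $h<j$ and $A$ a section of $\fg_{j-1}$ this gives ii). With $h=j$ and $A$ a section of $\fg_j$ it gives $A\cdot\sigma_j(\zeta)=-\sigma_j(L_\zeta A)$, where $L_\zeta A\in\fg_{j-1}$ by ii). This proves iii). For iv), note that $A\cdot\nabla^{h+1}Rm=0$ means $A\cdot(\nabla_X\nabla^hRm)=\nabla_{AX}\nabla^hRm$.
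\end{proof}

A {\em closed chain} is a sequence of subbundles $\HH_j=\HH_i\cap\K_j$, $j\geq i\geq0$, such that $D_v$ maps sections of $\HH_{j+1}$ into $\HH_j$. For $j>i$ its symbol spaces are
\[
U_j=\sigma_j(\HH_{j-1})\cong\HH_{j-1}/\HH_j .
\]
By lemma~\ref{lem:basic} we have $\iota_vU_{j+1}\subset U_j$, so $U_j=0$ implies $U_{j+1}=0$. The $\K_j$ themselves form a closed chain, with $U_j=W_j$. In particular the steps are exactly $1,\dots,q-1$.

\begin{lemma}\label{lem:prop}
Consider a closed chain and let $j>i$.
\begin{enumerate}[i)]
\item A semisimple subalgebra $\fa\subset\so(V)$ that annihilates $U_j$ annihilates $U_h$ for all $h\geq j$.
\item An element $A\in\so(V)$ that annihilates $U_j$ and $U_{j+1}$ annihilates $U_h$ for all $h\geq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases it suffices to advance by one order. We use $A\cdot(\iota_vf)=\iota_v(A\cdot f)+\iota_{Av}f$.

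i) Let $f\in U_{j+1}$ and put $B(v,w)=\iota_w\iota_vf$, a symmetric bilinear map. For $A\in\fa$ we have $\iota_v(A\cdot f)=-\iota_{Av}f$. Since $A\cdot f$ is symmetric in its first two slots, $B(Av,w)=B(v,Aw)$. A commutator of two operators that are self-adjoint for $B$ is skew-adjoint for $B$. As $\fa=[\fa,\fa]$, it follows that $B(Av,w)=0$. Hence $\iota_{Av}f=0$ and $A\cdot f=0$.

ii) Let $f\in U_{j+2}$. Since $A$ annihilates $\iota_vf$ and $\iota_w\iota_vf$, we get $\iota_{Aw}\iota_vf=0$. By symmetry $\iota_{Aw}f=0$, and again $A\cdot f=0$.
\end{proof}

A subalgebra is called {\em permanent} if it lies in every $\fg_j$.

\begin{corollary}\label{cor:perm}
Let $j\geq1$, and let $\fa\subset\fg_j$ be semisimple with $[\fa,\fg_{j-1}]\subset\fg_j$. Then $\fa$ annihilates $W_h$ for all $h\geq j$ and is permanent.
\end{corollary}

\begin{proof}
By lemma~\ref{lem:basic}\,iii), $A\cdot(A'\cdot W_j)=0$ for $A,A'\in\fa$. So $\fa=[\fa,\fa]$ annihilates $W_j$, and by lemma~\ref{lem:prop} every later $W_h$. If $h>j$ and $\fa\subset\fg_{h-1}$, then
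\[
\sigma_h([A,A'])=A\cdot\sigma_h(A')-A'\cdot\sigma_h(A)=0 ,
\]
so $\fa\subset\fg_h$.
\end{proof}

\section{Steps caused by spatial rotations}\label{sec:rot}

Let $V_j\subset V$ be spanned by the images of the nilpotent elements of $\fg_j$. These spaces decrease with $j$. By lemma~\ref{lem:kinds}, each $\fg_j$ is of one of three kinds:
\begin{itemize}
\item[(L)] $\so(V_j)\oplus\fk$, where $V_j$ is Lorentzian of dimension at least 3;
\item[(P)] $\fr\oplus\fk\oplus\fn$, where $\fn\neq0$ consists of null rotations about a null line $c$;
\item[(C)] $\fr\oplus\fk$.
\end{itemize}
Here $\fk$ is an algebra of spatial rotations, and $\fr$ is zero or is spanned by a boost.

Let $a\geq0$ be the least index such that either $\fg_a$ is not of kind (L), or $a\geq1$ and $V_a=V_{a-1}$. Thus $V_0\supsetneq\dots\supsetneq V_{a-1}$. If $\fg_a$ is of kind (L), then $\so(V_a)$ is permanent by corollary~\ref{cor:perm}. Together with lemma~\ref{lem:kinds} this shows that in all cases
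\[
\fg_j=\fs\oplus\fr_j\oplus\fk_j\oplus\fn_j\qquad(j\geq a).
\]
The summand $\fs$ is $\so(V_a)$ in kind (L) and zero otherwise. The other three summands decrease with $j$, and $\fk_j$ commutes with $\fs\oplus\fr_a$. The algebra $\fk_a$ preserves a Euclidean inner product on $V$, so its elements act semisimply on tensors.

A step $j>a$ is {\em null} if $\fn_j\neq\fn_{j-1}$, and {\em wide} if $\dim\fn_{j-1}/\fn_j\geq2$. It is a {\em boost} step if $\fr_j\neq\fr_{j-1}$; there is at most one of these. A step $j>a$ that is not horizontal, null or a boost step is {\em rotational}. In that case $\K_{j-1}=\K_j+\fk_{j-1}$.

For a compact Lie algebra $\fk$, let $\lambda(\fk)$ be the least integer $\lambda\geq0$ with
\[
\dim[\fk,\fk]\leq\binom{\lambda+2}{2}.
\]
Its properties are listed in lemma~\ref{lem:height}.

\begin{proposition}\label{prop:count}
Let $(\HH_j)_{j\geq i}$ be a closed chain and $j_1\geq\max(a,i)$. Let $\fd$ be an ideal of $\fk_{j_1}$ that annihilates $U_j$ for all $j>j_1$, and let $\nu$ be the number of wide steps after $j_1$. Then there are at most $\lambda(\fk_{j_1}/\fd)+\nu+2$ rotational steps $j>j_1$ with $U_j\neq0$.
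\end{proposition}

\begin{proof}
For $j\geq j_1$ let $\fd_j$ be the largest ideal of $\fk_j$ that annihilates $U_{j+1},U_{j+2},\dots$, and put $\fq_j=\fk_j/\fd_j$. Since $\fd_{j-1}\cap\fk_j\subset\fd_j$, the algebra $\fq_j$ is a quotient of the image of $\fk_j$ in $\fq_{j-1}$. So $\lambda(\fq_j)$ does not increase, and it starts at most at $\lambda(\fk_{j_1}/\fd)$.

Fix $j>j_1$, and let $\mathcal T$ be the space of all tensors of the rank of $\nabla^jRm$. By complete reducibility,
\begin{equation}\label{eq:split}
\text{no non-zero element of }\fd_{j-1}\cdot\mathcal T\text{ is annihilated by }\fd_{j-1}.
\end{equation}
We draw two conclusions.

(A) {\em If $j$ is a rotational step and $U_j\neq0$, then $\fq_{j-1}\neq0$.} Otherwise $U_j\subset\sigma_j(\fk_{j-1})\subset\fd_{j-1}\cdot\mathcal T$, contrary to \eqref{eq:split}.

(B) {\em If $j$ is not wide and $A\in\fk_j$ satisfies $[A,\fk_{j-1}]\subset\fk_j+\fd_{j-1}$, then $A$ annihilates $U_j$.} Indeed, $A$ acts trivially on $\fn_{j-1}/\fn_j$, so $[A,\fg_{j-1}]\subset\fg_j+\fd_{j-1}$. Lemma~\ref{lem:basic}\,iii) gives $A^2\cdot U_j\subset\fd_{j-1}\cdot\mathcal T$. Since $A$ normalizes $\fd_{j-1}$, the space $A^2\cdot U_j$ is also annihilated by $\fd_{j-1}$, so it is zero. As $A$ is semisimple, (B) follows.

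Suppose that $j$ is not wide. A simple ideal of $\fq_{j-1}$ that lies in the image of $\fk_j$ lifts to a simple ideal of $\fk_j$. By (B) and lemma~\ref{lem:prop}\,i) this lift lies in $\fd_j$. Lemma~\ref{lem:height}\,ii) then shows that $\lambda(\fq_j)<\lambda(\fq_{j-1})$, unless the latter is zero. Let $h\geq j_1$ be the first index with $\fq_h$ abelian. It follows that at most $\lambda(\fk_{j_1}/\fd)$ rotational steps lie in $(j_1,h]$.

If $j>h$ is not wide, then (B) applies to all of $\fk_j$. If $j>h+1$ and neither $j-1$ nor $j$ is wide, lemma~\ref{lem:prop}\,ii) therefore gives $\fq_j=0$. By (A), no rotational step with non-zero symbol space can follow. So each step after $h$ that we are counting equals $h+1$, or directly follows a wide step, or is the last one.
\end{proof}

\section{Null isotropy and Kundt congruences}\label{sec:kundt}

In this section $\fg_a$ is of kind (P). For $j\geq a$ the space $\fn_j$ is the kernel of the trace form on $\fg_j$. So $\K_j$ preserves $\fn_j$ and $V_j=\fn_jV$, and $\K_a$ preserves the null line field $c=\fn_a\fn_aV$. Let $k$ generate $c$. For $b\perp k$ the null rotation $N_b=b\wedge k$ acts by
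\[
N_bv=g(k,v)b-g(b,v)k,
\]
and $\fn_j=\{N_b:b\in V_j\}$. If $b$ is a section of $V_{j+1}$, then
\begin{equation}\label{eq:DN}
D_vN_b=(N_bv,\ \nabla_vb\wedge k+b\wedge\nabla_vk)\in\K_j .
\end{equation}
Throughout the section we assume that, for some $i\geq a+2$,
\begin{equation}\label{eq:hyp}
V_{i+1}=V_i,\qquad\dim V_i/c\geq2 .
\end{equation}

For a linear form $f$ on $\K_j$ and a section $\zeta$ of $\K_{j+1}$ put
\[
\delta f(\zeta)(v)=v(f(\zeta))-f(D_v\zeta).
\]
This expression, a Spencer derivative, is tensorial in $\zeta$. Define $\alpha$ on $\K_a$ by $L_\zeta k=\alpha(\zeta)k$. Then \eqref{eq:basic} gives
\begin{equation}\label{eq:Lk}
L_\zeta\nabla k=\delta\alpha(\zeta)\otimes k+\alpha(\zeta)\nabla k\qquad(\zeta\in\K_{a+1}).
\end{equation}

\subsection{The congruence}

As in \cite[proposition 1]{AW}, the optical matrix is removed by a sum of squares that appears after two derivatives.

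\begin{proposition}\label{prop:kundt}
The congruence $c$ is Kundt, that is, $\nabla_xk\in c$ for all $x\in c^\perp$.
\end{proposition}

\begin{proof}
Let $\rho(v)\in c^\perp/c$ be the class of $\nabla_vk$. By \eqref{eq:Lk}, every $C\in\fg_{a+1}$ with $Ck=0$ satisfies $C\rho(v)=\rho(Cv)$. Taking $C\in\fn_{a+1}$ shows that $\rho$ vanishes on $V_{a+1}$. Since $c^\perp=V_{a+1}+V_{a+1}^\perp$, it remains to treat $x\in V_{a+1}^\perp$.

By \eqref{eq:hyp} there is a unit section $b$ of $V_{a+2}$ that is orthogonal to $\rho(x)$ at the given point. By \eqref{eq:DN}, $C=D_xN_b$ lies in $\fg_{a+1}$. It annihilates $k$ and acts on $c^\perp/c$ as $b\wedge\rho(x)$. It preserves $V_{a+1}$ and sends $b$ to $-\rho(x)$, so $\rho(x)\in V_{a+1}/c$. Therefore $Cx\in c$, and
\[
|\rho(x)|^2\,b=C\rho(x)=\rho(Cx)=0\quad\text{in }c^\perp/c.\qedhere
\]
\end{proof}

In particular $c^\perp$ is integrable, and we take $k=du$. Then $\nabla k$ is symmetric and vanishes on $c^\perp\times c^\perp$. Hence there is a vector field $\omega$ with
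\[
\nabla_vk=g(k,v)\,\omega+g(\omega,v)\,k,\qquad g(\omega,k)=0 .
\]
Put $Pv=\nabla_v\omega$. Then $g(Pv,k)=-|\omega|^2g(k,v)$, and the Ricci identity reads
\begin{equation}\label{eq:ricci}
\begin{split}
R(v,w)k={}&g(k,w)Pv-g(k,v)Pw+\big(g(Pv,w)-g(Pw,v)\big)k\\
&+\big(g(k,v)g(\omega,w)-g(k,w)g(\omega,v)\big)\omega .
\end{split}
\end{equation}

The symmetry of \eqref{eq:Lk} gives $\delta\alpha=\alpha_1\,du$ on $\K_{a+1}$. In general, $\delta f=f_1\,du$ implies $\delta f_1\wedge du=0$. To see this, take the exterior derivative of $d(f(\zeta))=f(D\zeta)+f_1(\zeta)\,du$ and use that \eqref{eq:flat} vanishes on $\K_0$. We thus obtain linear forms $\alpha_h$ on $\K_{a+h}$ with
\begin{equation}\label{eq:alpha}
\delta\alpha_1=\alpha_2\,du,\qquad\delta\alpha_2=\alpha_3\,du .
\end{equation}
From \eqref{eq:Lk} and then \eqref{eq:basic} we find
\begin{equation}\label{eq:Lomega}
L_\zeta\omega=\tfrac12\alpha_1k\quad\text{on }\K_{a+1},\qquad
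L_\zeta P=\tfrac12\alpha_2\,k\otimes k+\tfrac12\alpha_1\nabla k\quad\text{on }\K_{a+2}.
\end{equation}

\subsection{A flat bundle of null rotations}

Define
\[
E=\{b\in V_i:\ \alpha_1(N_b)=\alpha_2(N_b)=0\}\supset c .
\]
Note that $E+E^\perp=c^\perp$ and $E\cap E^\perp=c$.

\begin{proposition}\label{prop:E}
The bundle $E$ has the following properties.
\begin{enumerate}[i)]
\item A vector $b\in V_i$ lies in $E$ if and only if $g(b,\omega)=0$ and $g(Pv,b)=-|\omega|^2g(v,b)$ for all $v$.
\item $\K_i$ preserves $E$, and $\fk_iV_i\subset E$.
\item For each $b\in E$ there is $\mu(b)\in E^\perp$, orthogonal to $\omega$, such that every section through $b$ satisfies
\[
\nabla_vb\equiv g(v,b)\,\omega+g(k,v)\,\mu(b)\pmod E .
\]
\item For $b,b'\in E$ we have $g(R(v,w)b,b')=|\omega|^2\big(g(v,b)g(w,b')-g(w,b)g(v,b')\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first record an identity. Let $b\in V_i$ be a unit vector, let $v\perp b$ with $g(k,v)=1$, and let $T$ be an algebraic curvature tensor with $N_b\cdot T=0$. Evaluating $N_b\cdot T$ on $(v,b,v,b)$ gives
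\begin{equation}\label{eq:vkvb}
T(v,k,v,b)=0 .
\end{equation}

i) Both conditions hold on $c$, so let $b$ be a unit vector. By \eqref{eq:Lomega}, $\alpha_1(N_b)=-2g(b,\omega)$. Assume that this vanishes, and write $\alpha_2=\alpha_2(N_b)$. Then \eqref{eq:Lomega} says $[N_b,P]=\frac12\alpha_2\,k\otimes k$, that is,
\[
-g(k,v)\big(Pb+|\omega|^2b\big)-g(Pv,b)k+g(b,v)Pk=\tfrac12\alpha_2\,g(k,v)k .
\]
Choose $l\perp b$ with $g(k,l)=1$ and put $\eta=g(Pl,b)$. Taking $v=l$, then $v=b$, and then $v$ arbitrary, we obtain
\begin{gather*}
Pb=-|\omega|^2b-(\eta+\tfrac12\alpha_2)k,\qquad Pk=-|\omega|^2k,\\
g(Pv,b)=-|\omega|^2g(v,b)+\eta\,g(k,v).
\end{gather*}
Now \eqref{eq:ricci} gives $g(R(l,b)k,l)=3\eta+\alpha_2$, which is zero by \eqref{eq:vkvb}. So $\alpha_2=0$ if and only if $\eta=0$.

ii) Let $\zeta\in\K_i$. By \eqref{eq:Lomega}, $L_\zeta|\omega|^2=0$, and both $L_\zeta\omega$ and the image of $L_\zeta P$ lie in the span of $k$ and $\omega$. Hence $\zeta$ preserves $V_i\cap\omega^\perp$, and by i) it preserves $E$. The quotients of the flag $E\subset V_i\cap\omega^\perp\subset V_i$ have dimension at most one. So the compact algebra $\fk_i$ acts trivially on $V_i/E$.

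iii) For $b\in c$ take $\mu(b)=0$. Let $b$ be a unit section of $E$. By \eqref{eq:hyp}, $N_b$ is a section of $\K_{i+1}$. Also $g(\nabla_vb,k)=-g(b,\nabla_vk)=0$ for every $v$.

If $x\perp k,b$, then \eqref{eq:DN} reads $D_xN_b=N_{\nabla_xb}+g(\omega,x)N_b\in\fg_i$. By \eqref{eq:alpha}, both $\alpha_1$ and $\alpha_2$ vanish on this element. Hence $\nabla_xb\in E$.

With $l$ as above, $D_lN_b\in\K_i$ equals $(b,b\wedge\omega)$ plus a null rotation about $c$. It preserves $E$, and applying it to $b$ gives $\nabla_bb-\omega\in E$.

Thus $\nabla_xb\equiv g(x,b)\omega$ for all $x\in c^\perp$. This gives the stated formula with $\mu(b)\in c^\perp/E$, which we represent in $E^\perp$. Finally $g(\nabla_vb,\omega)=-g(b,Pv)=|\omega|^2g(v,b)$ by i), so $\mu(b)\perp\omega$.

iv) Put
\[
T(v,w,y,z)=g(R(v,w)y,z)-|\omega|^2\big(g(v,y)g(w,z)-g(w,y)g(v,z)\big).
\]
This is an algebraic curvature tensor annihilated by $\fn_i$. By \eqref{eq:ricci} and i), $T(\cdot,\cdot,k,b)=0$ for $b\in E$. It remains to show that $\varphi=T(\cdot,\cdot,b,b')$ vanishes for orthonormal $b,b'\in E$.

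Let $v\perp b,b'$ with $g(k,v)=1$, and let $x\in c^\perp$. Evaluate $N_b\cdot T$ on $(v,x,v,b')$ and use \eqref{eq:vkvb} for $b'$. This gives $T(v,x,b,b')=T(v,b',x,b)$. Interchanging $b$ and $b'$ gives $T(v,x,b,b')=T(v,b,b',x)$. The first Bianchi identity now yields $3\varphi(v,x)=0$. Such vectors $v$ span $\{b,b'\}^\perp$, so only the component $\varphi(b,b')$ is left. Evaluating $N_b\cdot T$ on $(v,b',b,b')$ gives $\varphi(b,b')=T(v,b',k,b')=0$.
\end{proof}

Parts iii) and iv) say that the connection induced on $E/c$ is flat. We use this in the following form. Let $S$ be the spacelike complement of $c$ in $c^\perp$ from lemma~\ref{lem:kinds}, so that $\fk_j\subset\so(S)$ for all $j\geq a$.

\begin{theorem}\label{thm:chain}
Assume \eqref{eq:hyp}. Then the bundles
\[
\HH_j=\{(X,A)\in\K_j:\ g(Ab,b')=0\text{ for all }b,b'\in E\},\qquad j\geq i,
\]
form a closed chain with $\fn_j\subset\HH_j$. All its symbol spaces are annihilated by the ideal
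\[
\fa=\{A\in\fk_{i+3}:\ AV\subset V_{i+3}\}.
\]
\end{theorem}

\begin{proof}
A null rotation about $c$ maps $E$ into $c$, so $\fn_j\subset\HH_j$. Let $\zeta=(X,A)$ be a section of $\HH_{j+1}$. At a given point, extend $b,b'\in E$ to sections whose covariant derivatives at that point lie in $E^\perp$. The formula in proposition~\ref{prop:E}\,iii) then holds modulo $c$. Since $\zeta$ preserves $E$, the vector $\nabla_Xb+Ab$ lies in $E\cap E^\perp=c$, and likewise for $b'$. Differentiating $g(Ab,b')=0$ we obtain
\begin{align*}
g((\nabla_vA)b,b')&=g(\nabla_vb,Ab')-g(Ab,\nabla_vb')
=g(\nabla_Xb,\nabla_vb')-g(\nabla_vb,\nabla_Xb')\\
&=|\omega|^2\big(g(X,b)g(v,b')-g(v,b)g(X,b')\big).
\end{align*}
The terms containing $\mu$ have cancelled. By proposition~\ref{prop:E}\,iv) the result equals $g(R(X,v)b,b')$. Hence $D_v\zeta\in\HH_j$, and the chain is closed.

Let $A\in\fa$. Since $A$ is semisimple, $AV=A^2V\subset AV_i\subset E$. So $AV\subset E\cap S\cap V_{i+3}$. Take $j=i+1$ or $j=i+2$. By lemma~\ref{lem:basic}\,iv), and because $A$ preserves $E$, the map $\hat A(X,C)=(AX,[A,C])$ acts on $\HH_{j-1}/\HH_j$, and this is the action of $A$ on $U_j$. We show that $\hat A^2=0$ on this quotient.

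Let $(X,C)\in\HH_{j-1}$, and extend $b=AX$ to a section of $V_{j+1}$. Then $N_b$ is a section of $\HH_{j+1}$. For $l\perp S$ with $g(k,l)=1$, the generator $D_lN_b$ lies in $\HH_j$ and has first component $b$. Therefore $\hat A(X,C)$ is congruent modulo $\HH_j$ to some $C'\in\fg_{j-1}\cap\HH_{j-1}$. Write $C'=C_\fr+C_\fk+N_{b'}$. The rotation $C_\fk$ vanishes on $E\cap S$, which contains $AV$, so it commutes with $A$. So does the boost $C_\fr$. Hence
\[
[A,C']=N_{Ab'}\in\fn_{i+3}\subset\HH_j ,
\]
as required.

As $A$ is semisimple, it annihilates $U_{i+1}$ and $U_{i+2}$. Lemma~\ref{lem:prop}\,ii) completes the proof.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

The results of the previous sections combine as follows.

\begin{theorem}\label{thm:steps}
At a regular point of an $n$-dimensional spacetime, at most $n+9$ steps are not horizontal.
\end{theorem}

\begin{proof}
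Let $N$ be the number of these steps.

\smallskip
{\em Case 1: $\fg_a$ is not of kind (P).} There are no null steps. Proposition~\ref{prop:count}, applied to the chain $\K_j$ with $j_1=a$ and $\fd=0$, gives $N\leq a+1+\lambda(\fk_a)+2$. The algebra $\fk_a$ preserves the flag $V\supset V_0\supsetneq\dots\supsetneq V_{a-1}\supsetneq0$, which has at least $a$ non-zero quotients. By lemma~\ref{lem:height}\,i), $\lambda(\fk_a)\leq n-a$. Hence $N\leq n+3$.

\smallskip
{\em Case 2: $\fg_a$ is of kind (P).} Let $i$ be the least index $\geq a+2$ with $\fn_{i+1}=\fn_i$, and put $j_1=i+3$. Let $j_2$ be the last null step after $j_1$, or $j_2=j_1$ if there is none. Let $F_j$ be the image of $V_j\cap c^\perp$ in $F_{-1}=c^\perp/c$, and put
\[
d_j=\dim F_{j-1}/F_j\quad(0\leq j\leq j_2),\qquad d_{j_2+1}=\dim F_{j_2}.
\]
These numbers add up to $n-2$. Writing $x_+=\max(x,0)$, set
\[
\Lambda_1=\sum_{j\leq j_1}(d_j-2)_+,\qquad\Lambda_2=\sum_{j>j_1}(d_j-2)_+ .
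\]
Let $e$ be the number of $j\in[1,j_2]$ with $d_j\geq1$, and let $\nu$ be the number of wide steps after $j_1$. An index $j$ contributes at most $d_j$ to $e+\nu+\Lambda_1+\Lambda_2$, so
\begin{equation}\label{eq:budget}
e+\nu+\Lambda_1+\Lambda_2\leq n-2 .
\end{equation}

The indices $1,\dots,a-1$ and all null steps are counted in $e$. By the choice of $i$, the only other indices in $[1,j_1]$ are among the six numbers $a$, $a+1$, $a+2$, $i+1$, $i+2$, $i+3$. Allowing for one boost step, we get
\begin{equation}\label{eq:N}
N\leq e+7+N_1+N_2 ,
\end{equation}
where $N_1$ and $N_2$ count the rotational steps in $(j_1,j_2]$ and after $j_2$, respectively.

{\em Steps up to $j_2$.} Let $\fa$ be the kernel of the action of $\fk_{j_1}$ on $F_{-1}/F_{j_1}$. By lemma~\ref{lem:height}\,i), $\lambda(\fk_{j_1}/\fa)\leq\Lambda_1$. If $\dim F_i\geq2$, then \eqref{eq:hyp} holds, $\fa$ is the ideal of theorem~\ref{thm:chain}, and we take the chain $\HH_j$ of that theorem. Otherwise $\fa=0$, and we take $\HH_j=\K_j$. In both cases $\fa$ annihilates all symbol spaces and $\fn_j\subset\HH_j$. If $j_2>j_1$, then $U_{j_2}\neq0$ because $j_2$ is a null step, and so $U_j\neq0$ for all $j\in(j_1,j_2]$. Proposition~\ref{prop:count} therefore gives
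\[
N_1\leq\Lambda_1+\nu+2 .
\]

We need a slightly stronger inequality. For $j\geq j_1$ let $\fm_j$ be the sum of the simple ideals of $\fk_j$ that act trivially on $F_{j_1}$ and are not permanent. It commutes with the permanent simple ideals of $\fk_{j-1}$ when $j>j_1$, so $\fm_j\subset\fm_{j-1}$. A simple ideal of $\fm_{j-1}$ is an ideal of $\fg_{j-1}$, and by corollary~\ref{cor:perm} it is not contained in $\fg_j$. By lemma~\ref{lem:height}\,ii), $\lambda(\fm_j)$ decreases strictly until it reaches zero. Also $\lambda(\fm_{j_1})\leq\Lambda_1$. So if $\fm_{j_2}\neq0$, then $N_1\leq j_2-j_1\leq\Lambda_1-\lambda(\fm_{j_2})$. Whether or not $\fm_{j_2}$ vanishes, we conclude that
\begin{equation}\label{eq:N1}
N_1+\lambda(\fm_{j_2})\leq\Lambda_1+\nu+2 .
\end{equation}

{\em Steps after $j_2$.} Let $\fd$ be the sum of the permanent simple ideals of $\fk_{j_2}$. Since $\fn_{j_2+1}=\fn_{j_2}$, we have $[\fd,\fg_{j_2}]\subset\fg_{j_2+1}$. By corollary~\ref{cor:perm}, $\fd$ annihilates $W_j$ for all $j>j_2$. The semisimple part of $\fk_{j_2}/\fd$ is the sum of $\fm_{j_2}$ and an algebra that acts faithfully on $F_{j_1}$ and preserves the flag $F_{j_1}\supset\dots\supset F_{j_2}\supset0$. Lemma~\ref{lem:height}\,i) and proposition~\ref{prop:count}, applied to the chain $\K_j$ from $j_2$ on, give
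\begin{equation}\label{eq:N2}
N_2\leq\lambda(\fm_{j_2})+\Lambda_2+2 .
\end{equation}

Combining \eqref{eq:budget}--\eqref{eq:N2}, we find $N\leq(n-2)+11=n+9$.
\end{proof}

\begin{proof}[Proof of the upper bounds in theorems \ref{thm:main} and \ref{thm:singer}]
There are $q-1$ steps, and at most $n$ of them are horizontal. Hence $q\leq 2n+10$.

Suppose that $M$ is curvature homogeneous of order $n+10$. For $j\leq n+10$ we have $t_j=0$, and $\K_j$ has constant rank on $M$. By theorem~\ref{thm:steps}, $\K_j=\K_{j-1}$ for some $1\leq j\leq n+10$, first at a regular point and then everywhere. This bundle is $D$-invariant by lemma~\ref{lem:basic}\,i), and it is flat by \eqref{eq:flat}. Its local parallel sections are Killing fields. They span $TM$ because $t_j=0$, so $M$ is locally homogeneous.
\end{proof}

\section{Proof of the lower bounds}\label{sec:examples}

Our examples are pp-waves
\[
g=2\,du\,dv+\Phi(u,x)\,du^2+dx_1^2+\dots+dx_m^2,\qquad m=n-2 .
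\]
All their scalar polynomial invariants vanish, and they are Ricci-flat exactly when $\Phi$ is harmonic in $x$. The field $\partial_v$ is parallel, so all $\nabla^jRm$ vanish on it. The only Christoffel symbols that contribute to these tensors are therefore $\Gamma^r_{uu}=-\frac12\partial_r\Phi$, and up to symmetries the only components of $Rm$ are $R_{urus}=-\frac12\partial_r\partial_s\Phi$. By induction, the components of $\nabla^jRm$ are polynomials in derivatives of $\Phi$ of order at most $j$ in $u$, and
\begin{equation}\label{eq:pp}
(\nabla^jRm)_{u\cdots u\,u1u1}=-\tfrac12\,\partial_u^j\partial_1^2\Phi+\text{terms with fewer $u$-derivatives}.
\end{equation}

\subsection{Spacetimes with large $q$}

The idea is the observability of a chain of oscillators: the curvature detects the displacement of the first one only, and each further oscillator takes two more derivatives to detect.

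\begin{proposition}
There are pp-waves with $q\geq2n-3$ for every $n\geq3$, and Ricci-flat pp-waves with $q\geq2n-5$ for every $n\geq4$.
\end{proposition}

\begin{proof}
For the first statement let $r=m$ and $C(x)=x_1^3$, and let $Q$ be the adjacency matrix of the path with vertices $1,2,\dots,m$. For the second let $r=m-1$ and $C(x)=x_1^3-3x_1x_2^2$, and let $Q$ be the adjacency matrix of the path $1,3,4,\dots,m$, with the vertex $2$ isolated. Put
\[
\Phi=x\cdot Qx+C+f(u)\,\partial_1C,\qquad f(u)=u^{2r+1}.
\]
In the second case $\Phi$ is harmonic in $x$.

Let $y(u)\in\mathbb R^m$ solve $y''=Qy+3fy_1e_1$, with $y_2=0$ in the second case. The vector field $Y=\partial_u+y\cdot\partial_x-(y'\cdot x)\,\partial_v$ satisfies
\[
\mathcal L_Yg=(\partial_u\Phi+y\cdot\partial_x\Phi-2y''\cdot x)\,du^2=z(u)\,\partial_1C\;du^2,\qquad z=y_1+f' .
\]
Eliminating the components of $y$ along the path shows that the system is equivalent to one monic linear equation $\mathcal Dy_1=0$ of order $2r$ with smooth coefficients. We have $(\mathcal Df')(0)=(2r+1)!$, so $(\mathcal Df')(u_0)\neq0$ for all small $u_0$. Choose $y_1$ with the same $(2r-1)$-jet at $u_0$ as $-f'$. Since $\mathcal Dz=\mathcal Df'$, the function $z$ vanishes to order exactly $2r$ at $u_0$.

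At any point with $u=u_0$ the pair $\zeta=(Y,-\nabla Y)$ is a generator, and $L_\zeta=\mathcal L_Y$ there. By naturality, $\mathcal L_Y\nabla^jRm$ is the variation of $\nabla^jRm$ when $\Phi$ is varied by $z\,\partial_1C$. It vanishes at the point for $j<2r$. For $j=2r$ its component \eqref{eq:pp} is $-3z^{(2r)}(u_0)\neq0$. So $\zeta\in\K_{2r-1}\setminus\K_{2r}$, and $q\geq2r+1$ at every regular point with $u$ small.
\end{proof}

\subsection{Curvature homogeneous spacetimes}

The next example is a plane wave counterpart of the spaces in~\cite{Meusers}.

\begin{proposition}
For every $n\geq4$ there is a Ricci-flat spacetime that is curvature homogeneous of order $n-4$ and not locally homogeneous.
\end{proposition}

\begin{proof}
Let $e_1(u),\dots,e_m(u)$ be an orthonormal frame of $\mathbb R^m$ with $e_r'=\kappa_re_{r+1}-\kappa_{r-1}e_{r-1}$. Take $\kappa_0=\kappa_m=0$ and $\kappa_1=\dots=\kappa_{m-2}=1$, and let $\kappa_{m-1}=\kappa(u)$ be positive and non-constant. Put $Q=I-m\,e_1e_1^T$, which is trace-free, and $\Phi=x\cdot Q(u)x$.

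Up to symmetries, the only components of $\nabla^jRm$ are $(\nabla^jRm)_{u\cdots u\,urus}=-Q^{(j)}_{rs}$. For $j\leq m-2=n-4$ these tensors have constant components in the null frame $(\partial_v,\ \partial_u-\frac12\Phi\,\partial_v,\ e_r\cdot\partial_x)$.

The tensor $Rm$ determines the line of $\partial_v$. As $\operatorname{tr}Q^2$ is a non-zero constant, it also determines $du$ up to sign. Hence $\operatorname{tr}(Q^{(m-1)})^2$ is invariant under local isometries. In the frame $e_r$, the matrix $Q^{(m-1)}$ is constant apart from the entries $(1,m)$ and $(m,1)$, which equal $-m\kappa$. So this invariant is not constant.
\end{proof}

This completes the proofs of theorems \ref{thm:main} and \ref{thm:singer}.

\appendix
\section{Subalgebras of the Lorentz algebra}\label{app}

We use two theorems of Mostow~\cite{Mostow1,Mostow2}. A reductive algebraic subgroup of the Lorentz group is stable under some Cartan involution. A real linear algebraic group is the semidirect product of its unipotent radical and a reductive Levi factor, and the Levi factor can be chosen to contain any given reductive subgroup.

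\begin{lemma}\label{lem:kinds}
The Lie algebra $\fg$ of an algebraic subgroup of the Lorentz group is of kind (L), (P) or (C). In kind (P) there are null vectors $k,l$ with $g(k,l)=1$ such that, with $S=\{k,l\}^\perp$,
\[
\fr\subset\mathbb R\,k\wedge l,\qquad\fk\subset\so(S),\qquad\fn\subset S\wedge k ,
\]
and $\fn$ is the kernel of the trace form on $\fg$. For a decreasing sequence of such algebras that starts in kind (P), the same $k$ and $l$ decompose all members in this way.
\end{lemma}

\begin{proof}
Let $\fg$ be reductive. For a suitable timelike vector $t$ we have $\fg=\fk'\oplus(t\wedge Y)$, where $Y\subset t^\perp$ and $\fk'$ annihilates $t$ and preserves $Y$. Since $[t\wedge Y,t\wedge Y]=\so(Y)$, it follows that $\fg=\so(\mathbb Rt\oplus Y)\oplus\fk$. This is kind (L) if $\dim Y\geq2$ and kind (C) otherwise. The trace form is non-degenerate in these cases.

Suppose that the unipotent radical $\fn$ is non-zero. The maximal unipotent subalgebras of the Lorentz algebra consist of the null rotations about one null line. So $\fn$ determines a null line $\mathbb Rk$, which $\fg$ preserves. A Levi factor is stable under a Cartan involution, so it preserves a second null line $\mathbb Rl$. It therefore lies in $\mathbb R\,k\wedge l\oplus\so(S)$. Being algebraic, it contains the hyperbolic part of each of its elements, so it splits as $\fr\oplus\fk$. The trace form is non-degenerate on it, while $\fn$ is orthogonal to $\fg$.

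For a decreasing sequence, choose nested Levi factors, starting from the smallest member. Then take the line $\mathbb Rl$ that belongs to the largest.
\end{proof}

\begin{lemma}\label{lem:height}
The function $\lambda$ vanishes exactly on abelian algebras, does not increase on passing to subalgebras or quotients, and is subadditive on direct sums. Moreover:
\begin{enumerate}[i)]
\item If a compact algebra $\fk$ acts faithfully by skew maps on a Euclidean space and preserves a flag with quotients of dimensions $d_j$, then $\lambda(\fk)\leq\sum_j(d_j-2)_+$.
\item Let $\fs\neq0$ be compact semisimple, $\fs'$ a semisimple subalgebra, and $\fs_0$ the largest ideal of $\fs$ contained in $\fs'$. Then $\lambda(\fs'/\fs_0)<\lambda(\fs)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements are clear. Subadditivity follows from
\[
\binom{x+y+2}{2}-\binom{x+2}{2}-\binom{y+2}{2}=xy-1\geq0\qquad(x,y\geq1).
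\]
In i), $\fk$ embeds in $\bigoplus_j\so(d_j)$, and $\lambda(\so(d))=(d-2)_+$.

In ii), put $\lambda=\lambda(\fs)$, $d=\dim\fs/\fs'$ and $e=\dim\fs'/\fs_0$. The elements of $\fs'$ that commute with its orthogonal complement in $\fs$ form an ideal of $\fs$. So $\fs'/\fs_0$ acts faithfully on that complement, and $e\leq\binom d2$. If $e>\binom{\lambda+1}{2}$, then $d\geq\lambda+2$. This would give $\dim\fs\geq e+d>\binom{\lambda+2}{2}$, a contradiction.
\end{proof}

\end{document}
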